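\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[Khovanov homology and vanishing contact invariants]{Khovanov homology, transverse knots, and vanishing contact invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\kh{\widetilde{Kh}}
\newcommand\hf{\widehat{HF}}
\newcommand\hfk{\widehat{HFK}}
\newcommand\zz{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\br[1]{[\![#1]\!]}
\newcommand\bi{\mathsf{b}}
\newcommand\de{\mathsf{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Baldwin and Plamenevskaya proved that a transverse link with $\psi\neq 0$ in Khovanov homology has a branched double cover with non-zero Ozsv\'ath--Szab\'o contact invariant, provided that the spectral sequence from Khovanov homology to Heegaard Floer homology collapses. We show that this proviso cannot be removed, even if the condition $\psi\neq0$ is strengthened to $sl=s-1$. The counterexamples are explicit transverse knots, given as closed $4$-braids, and four is the least possible number of strands. No computer calculation is used.
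\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the extent to which Khovanov homology controls the contact invariant of a branched double cover. Let $K$ be a transverse link in $(S^3,\xi_{st})$, and let $\xi_K$ be the induced contact structure on the branched double cover $\Sigma(K)$. One may associate to $K$ both Plamenevskaya's class $\psi(K)\in\kh(K)$ \cite{pla1} and the Ozsv\'ath--Szab\'o class $c(\xi_K)\in\hf(-\Sigma(K))$ \cite{oszc,pla2}. Here $\kh$ is reduced Khovanov homology, and coefficients are in $\zz_2$ unless we say otherwise. There is a spectral sequence with $E^2=\kh(K)$ converging to $\hf(-\Sigma(K))$ \cite{oszb}. Roberts showed that $\psi(K)$ and $c(\xi_K)$ come from a single cycle in the underlying filtered complex \cite{rob}.

The main theorem of Baldwin and Plamenevskaya \cite[Theorem 1.1]{bp} states that
\begin{equation}
\label{eq:imp}
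\psi(K)\neq 0\quad\Longrightarrow\quad c(\xi_K)\neq 0
\end{equation}
whenever this spectral sequence collapses at $E^2$. They also prove that $\psi(K)\neq 0$ if $K$ is a knot with $sl(K)=s(K)-1$, where $s$ is Rasmussen's invariant. It follows that $sl(K)=s(K)-1$ implies $c(\xi_K)\neq 0$ for quasi-alternating knots \cite[Theorem 1.2, Corollary 1.3]{bp}.

The best possible form of these results would be that \eqref{eq:imp} holds for all transverse links, or at least for all transverse knots with $sl=s-1$. Baldwin and Plamenevskaya define $\psi$ more generally, for an open book with a chosen factorization into Dehn twists. In that generality they found a counterexample by computer \cite[Section 7.2]{bp}. But their factorization is not the lift of a braid word, and they use the example to show that the vanishing of the generalized class depends on the presentation. For transverse links, Baldwin later followed $\psi$ through the spectral sequence to obtain invariants $\psi^k(K)\in E^k$ \cite{bald}. Iida and Taniguchi have studied $\xi_K$ by means of equivariant Seiberg--Witten theory \cite{it}. As far as we know, whether \eqref{eq:imp} holds for every transverse link has not been decided.

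We show that it does not. For integers $p,r,n\geq 0$, let $K_{p,r,n}$ be the transverse closure of the $4$-braid
$$w_{p,r,n}=\sigma_1^{p}\,\sigma_2\,\sigma_1^{-r}\;\sigma_3^{2}\,\sigma_2^{n+1}\,\sigma_3\,\sigma_2^{-n}\,\sigma_3^{-2}.$$
It has self-linking number $p-r-1$, and it is a knot when $p$ and $r$ are odd. We write $s^{\FF}$ for Rasmussen's invariant over the field $\FF$.

\begin{theorem}
\label{thm:main}
Suppose that $5\leq p\leq 2n-1$, and let $K=K_{p,r,n}$.
\begin{enumerate}
\item For every $r\geq 0$, the class $\psi(K)$ is non-zero, in $\kh(K)$ and in unreduced Khovanov homology over any non-zero ring. If $p$ and $r$ are odd, then $sl(K)=s^{\FF}(K)-1$ for every field $\FF$.
\item $c(\xi_K)\neq 0$ if and only if $r\leq p$.
\end{enumerate}
\end{theorem}

The shortest of these words which gives a knot violating \eqref{eq:imp} is
$$w_{5,7,3}=\sigma_1^{5}\sigma_2\sigma_1^{-7}\sigma_3^{2}\sigma_2^{4}\sigma_3\sigma_2^{-3}\sigma_3^{-2},$$
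for which $sl=-3$ and $s=-2$.

\begin{corollary}
\label{cor:knots}
There are transverse knots $K$, in infinitely many knot types, with $sl(K)=s(K)-1$ and $\psi(K)\neq 0$ but $c(\xi_K)=0$. For these knots, $\xi_K$ is not weakly symplectically fillable, and Baldwin's invariant $\psi^k(K)$ is non-zero for $k=2$ and zero for all large $k$.
\end{corollary}

The converse of \eqref{eq:imp} is already known to fail \cite[Section 7.2]{bp}, so neither non-vanishing statement implies the other. Combining Theorem \ref{thm:main} with known results on $3$-braids, we can say exactly for which numbers of strands the collapsing hypothesis is unnecessary.

\begin{corollary}
\label{cor:strands}
The implication \eqref{eq:imp} holds for the closures of all $m$-braids if and only if $m\leq 3$.
\end{corollary}

The two parts of Theorem \ref{thm:main} are proved independently. For the first, we work with Bar-Natan's complex over $\zz[H]$. The key point is that $\psi$ survives the passage from $\sigma_3^2\cdots\sigma_3^{-1}$ to $\sigma_3^2\cdots\sigma_3^{-2}$, because the relevant saddle map is null-homotopic. For the second, we cut $\Sigma(K)$ along a convex torus into the exteriors of two Legendrian knots and apply the following criterion. Recall that a Legendrian knot is \emph{loose} if its exterior is overtwisted.

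\begin{theorem}
\label{thm:vanish}
Let $p\geq 1$. Let $L_0$ be a Legendrian knot in a closed contact $3$-manifold whose $p$-fold positive stabilization and $p$-fold negative stabilization are both loose. Let $L_1\subset (S^3,\xi_{st})$ be a Legendrian knot whose Seifert genus satisfies $$tb(L_1)+2g(L_1)\leq -2p.$$ Suppose that $(Y,\xi)$ is obtained by gluing the exteriors of standard neighborhoods of $L_0$ and $L_1$ so that dividing sets and meridians are matched. Then $c(\xi)=0$.
\end{theorem}

This criterion is in the spirit of the vanishing theorems for contact surgeries of Lisca and Stipsicz \cite{ls} and Golla \cite{golla}. Like Golla's, it rests on the stabilization maps in sutured Floer homology.

We do not determine whether the contact structures in Corollary \ref{cor:knots} are tight. The weaker assertion that $\psi(K)\neq0$ implies the tightness of $\xi_K$ is therefore neither proved nor disproved here; see Subsection \ref{ssec:limits}.

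Sections \ref{sec:retr} and \ref{sec:psi} contain the proof of Theorem \ref{thm:main}(1). Theorem \ref{thm:vanish} is proved in Section \ref{sec:vanish} and applied in Section \ref{sec:covers}. The corollaries are deduced in Section \ref{sec:cons}.

\section{The cycle $\beta(w)$ and its retractions}
\label{sec:retr}

Let $R=\zz[H]$, and let $V=R[X]/(X^2-HX)$ be the Frobenius algebra with
$$\Delta(1)=1\otimes X+X\otimes 1-H\,1\otimes 1,\qquad \Delta(X)=X\otimes X.$$
The generators $1$ and $X$ have quantum degrees $1$ and $-1$, and multiplication by $H$ has degree $-2$. For a tangle diagram $T$, let $\br{T}$ be Bar-Natan's complex in the category of dotted cobordisms associated to $V$ \cite{bn}. We do not normalize it, so a resolution with $k$ one-smoothings lies in homological degree $k$. If $T$ is oriented and has $n_-(T)$ negative crossings, then $\br{T}$ shifted down by $n_-(T)$ is, up to homotopy equivalence, an invariant of isotopy rel boundary. When $T$ is closed, we regard $\br{T}$ as a complex of free $R$-modules.

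Braid words are read from top to bottom, and $e_i$ is the Temperley--Lieb generator. The $0$- and $1$-resolutions of $\sigma_i$ are $1$ and $e_i$, and those of $\sigma_i^{-1}$ are $e_i$ and $1$. For a braid word $w$ with closure $\widehat w$, let $C(w)$ be the normalized complex of $\widehat{w}$. The oriented resolution is a union of nested circles. Labeling them alternately, from the first strand on, gives an element
$$\beta(w)=X\otimes (X-H)\otimes X\otimes\cdots\in C(w).$$
It is a cycle because $X(X-H)=0$. It has bi-grading $(0,sl(\widehat w))$, and at $H=0$ it becomes Plamenevskaya's cycle $X\otimes\cdots\otimes X$. These cycles were studied as transverse invariants by Lipshitz, Ng and Sarkar \cite{lns} and by Collari \cite{col}.

\begin{definition}
A \emph{retraction} for $w$ is an $R$-linear chain map $\lambda:C(w)\rightarrow R$ with $\lambda(\beta(w))=1$, where $R$ is placed in homological degree $0$.
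\end{definition}

The empty word has a retraction, since $\beta$ is then part of an $R$-basis of a complex with zero differential.

\begin{lemma}
\label{lem:retr}
Suppose that $w$ has a retraction, and let $K=\widehat w$. Then $\psi(K)$ is non-zero in $\kh(K)$ and in unreduced Khovanov homology over any non-zero ring. If $K$ is a knot, then $sl(K)=s^{\FF}(K)-1$ for every field $\FF$.
\end{lemma}

\begin{proof}
Setting $H=0$ in a retraction gives an integral cocycle on the Khovanov complex which takes the value $1$ on Plamenevskaya's cycle. This proves the claim for unreduced homology. Multiplication by $X$ at the marked point embeds the reduced complex in the unreduced one, and takes the reduced cycle to the unreduced cycle. So the reduced class is non-zero as well.

Now let $K$ be a knot. Setting $H=1$ and tensoring with $\FF$ gives a filtered complex in which the class $[\beta(w)]$ has filtration level $s^{\FF}(K)-1$ \cite{ras,lsar}. This level is at least $sl(K)$. After passing to a homogeneous component, we may assume that the retraction $\lambda$ has quantum degree $-sl(K)$. As $R$ is supported in non-positive degrees, $\lambda$ vanishes on every generator of degree greater than $sl(K)$. Since $\lambda(\beta(w))=1$, the class $[\beta(w)]$ has no representative in a higher filtration level.
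\end{proof}

\begin{lemma}
\label{lem:pos}
If $ww'$ has a retraction, then so do $w\sigma_iw'$ and $w\sigma_i^{\pm1}\sigma_i^{\mp1}w'$.
\end{lemma}

\begin{proof}
In each case there is a chain map to $C(ww')$ which sends $\beta$ to $\pm\beta$. In the first it is the projection to the $0$-resolution of the new crossing. In the second it is the Reidemeister II equivalence of \cite{bn}, whose restriction to the oriented resolution of the two new crossings is plus or minus the identity.
\end{proof}

\begin{lemma}
\label{lem:neg}
Let $D$ be the closure of $we_iw'$, and let $f:\br{D}\rightarrow\br{\widehat{ww'}}$ be the saddle map. Let $\lambda$ be a retraction for $ww'$, regarded as a chain map from $\br{\widehat{ww'}}$ to a copy of $R$ in degree $n_-(ww')$. If $\lambda\circ f$ is null-homotopic, then $w\sigma_i^{-1}w'$ has a retraction.
\end{lemma}

\begin{proof}
Up to a shift, $C(w\sigma_i^{-1}w')$ is the mapping cone of $f$. It contains $C(ww')$ as a subcomplex, and the two cycles $\beta$ agree. A null-homotopy of $\lambda\circ f$ extends $\lambda$ over the cone.
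\end{proof}

\section{The non-vanishing of $\psi$}
\label{sec:psi}

Write $e_i=\de_i\bi_i$, where $\de_i$ joins the strands $i$ and $i+1$ arriving from above, and $\bi_i$ creates two strands in these positions. Sliding a strand over or under a turning point gives the isotopies
\begin{equation}
\label{eq:slide}
\sigma_2\de_1=\sigma_1^{-1}\de_2,\qquad \bi_1\sigma_2=\bi_2\sigma_1^{-1}.
\end{equation}
On two strands we write $\sigma$ and $e$ for $\sigma_1$ and $e_1$. Consider the two-strand tangle
$$T(a,b)=\bi_2\,\sigma_1^a\sigma_3^b\,\de_2,$$
which is the horizontal sum of $\sigma^a$ and $\sigma^b$. We normalize the fraction of a rational tangle so that $\sigma^a$ has fraction $a$. Then composing with $\sigma$ adds $1$ to the fraction, and the closure of the tangle with fraction $P/Q$ is a two-bridge link of determinant $|P|$. The tangle $T(a,-1)$ is rational, with fraction $(1/a-1)^{-1}$.

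We begin with a family similar to those in \cite[Section 7.1]{bp}.

\begin{proposition}
\label{prop:base}
For every $r\geq 0$, the word $v_r=\sigma_1^5\sigma_2\sigma_1^{-r}\sigma_3^2\sigma_2\sigma_3^{-1}$ has a retraction.
\end{proposition}

\begin{proof}
If $r\leq 5$, then $v_r$ is obtained from the empty word by the moves of Lemma \ref{lem:pos}. Suppose that $r\geq 6$ and that $v_{r-1}$ has a retraction $\lambda$. We apply Lemma \ref{lem:neg}, with $D$ the closure of
$$\sigma_1^5\,\sigma_2\,e_1\,\sigma_1^{-(r-1)}\,\sigma_3^2\,\sigma_2\,\sigma_3^{-1}.$$

First, $D$ is an unknot. The $r-1$ crossings below $e_1$ are kinks, and $\sigma_3^2$ commutes with $e_1$. By \eqref{eq:slide}, $D$ is isotopic to the closure of
$$\sigma_1^5\,(\sigma_2\de_1)\,\sigma^2\,(\bi_1\sigma_2)\,\sigma_3^{-1}=\sigma_1^4\,\de_2\,\sigma^2\,\bi_2\,\sigma_1^{-1}\sigma_3^{-1}.$$
After a cyclic permutation, this is the closure of $T(3,-1)\,\sigma^2$. That tangle is rational with fraction $-3/2+2=1/2$, so its closure is the unknot.

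Second, $n_-(D)=5$. Following the knot, one finds an orientation in which strands $1$ and $2$ point down and strands $3$ and $4$ point up at the top and bottom of the diagram. The two strands are parallel at the crossings $\sigma_1^5$ and at the final $\sigma_3^{-1}$, and antiparallel at all the others. The negative crossings are thus the two letters $\sigma_2$, the two crossings in $\sigma_3^2$, and the final $\sigma_3^{-1}$.

It follows that $\br{D}$ is homotopy equivalent to a copy of $V$ in homological degree $5$. The target of $\lambda$ lies in degree $n_-(v_{r-1})=r\geq 6$. Hence $\lambda\circ f$ is null-homotopic, and $v_r$ has a retraction.
\end{proof}

The next proposition amounts to a splitting of the complex of the $(2,-2)$-pretzel tangle. Calculations of this kind are familiar from \cite{bn,kwz}; we include the proof because we need it over $\zz[H]$, and for a particular saddle map.

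\begin{proposition}
\label{prop:belt}
Let $w$ and $w'$ be words in $\sigma_1^{\pm1},\dots,\sigma_{m-2}^{\pm1}$. If the $m$-braid $w\,\sigma_{m-1}^2\,w'\,\sigma_{m-1}^{-1}$ has a retraction, then so does $w\,\sigma_{m-1}^2\,w'\,\sigma_{m-1}^{-2}$.
\end{proposition}

\begin{proof}
In the closure of $w\sigma_{m-1}^2w'\sigma_{m-1}^{-j}$, consider a disk containing the last strand and the crossings $\sigma_{m-1}^{\pm1}$. It meets the diagram in the tangle $T(2,-j)$. By Lemma \ref{lem:neg}, it suffices to show that the saddle map
$$f:\br{T^0}\longrightarrow\br{T(2,-1)},\qquad T^0=\bi_2\,\sigma_1^2\,e_3\sigma_3^{-1}\,\de_2,$$
is null-homotopic.

The diagram $T^0$ is $\sigma^2$ with one positive kink. The tangle $T(2,-1)$ has fraction $-2$, so it is isotopic rel boundary to $\sigma^{-2}$. Orient its two strands in opposite directions. Then the diagram $T(2,-1)$ has one negative crossing, while $\sigma^{-2}$ has none. Using the standard simplified complexes of $\sigma^{\pm2}$, we obtain
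$$
\begin{array}{rccccccc}
\text{degree:}&0&&1&&2&&3\\[3pt]
\br{T^0}\ \simeq&1&\xrightarrow{\ S\ }&e&\xrightarrow{x-y}&e&&\\[3pt]
\br{T(2,-1)}\ \simeq&&&e&\xrightarrow{x-y}&e&\xrightarrow{\ S\ }&1.
\end{array}
$$
Here $S$ is a saddle, and $x$ and $y$ are the dots on the two arcs of $e$. We show that every chain map of homological degree zero between these two complexes is null-homotopic.

Such a map has components $f_1,f_2$ in
$$\mathrm{End}(e)=R[x,y]/(x^2-Hx,\ y^2-Hy),$$
subject to
$$f_1\circ S=0,\qquad S\circ f_2=0,\qquad (x-y)(f_1-f_2)=0.$$
Composition with $S$, on either side, is the multiplication map $V\otimes V\rightarrow V$. Its kernel is the ideal generated by $x-y$, so $f_1$ and $f_2$ lie in this ideal. The identity $(x-y)^3=H^2(x-y)$ shows that $(x-y)^2$ acts on the ideal as $H^2$, and hence injectively. Therefore $f_1=f_2=(x-y)h$ for some $h\in\mathrm{End}(e)$. This $h$, viewed as a map from degree $2$ of the first complex to degree $1$ of the second, is a null-homotopy.
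\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Propositions \ref{prop:base} and \ref{prop:belt}, the word
$$\sigma_1^5\sigma_2\sigma_1^{-r}\sigma_3^2\sigma_2\sigma_3^{-2}$$
has a retraction. Insert $\sigma_1^{p-5}$ at the beginning and $\sigma_2^n\sigma_3\sigma_2^{-n}$ after the second $\sigma_2$. The result is $w_{p,r,n}$, which has a retraction by Lemma \ref{lem:pos}.

If $p$ and $r$ are odd, then $\sigma_1^p\sigma_2\sigma_1^{-r}$ induces the transposition $(1\,3)$. The rest of $w_{p,r,n}$ is conjugate to $\sigma_2\sigma_3$ in $\langle\sigma_2,\sigma_3\rangle$, and induces a $3$-cycle on $\{2,3,4\}$. So $K_{p,r,n}$ is a knot. Now apply Lemma \ref{lem:retr}.
\end{proof}

\section{A vanishing criterion for the contact invariant}
\label{sec:vanish}

We first recall what we need from sutured Floer homology. A contact manifold $M$ with convex boundary and dividing set $\Gamma$ has an invariant $EH\in SFH(-M,-\Gamma)$. For the complement of a Darboux ball in a closed manifold, this is the class $c$ \cite{hkms}. Suppose that $(M',\Gamma')$ lies in the interior of $(M,\Gamma)$, and that $N=M\smallsetminus\mathrm{int}\,M'$ is connected and carries a contact structure with convex boundary and these dividing sets. Honda, Kazez and Mati\'c \cite{hkmg} define a gluing map
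$$\Phi_N:SFH(-M',-\Gamma')\rightarrow SFH(-M,-\Gamma).$$
These maps take contact invariants to contact invariants, and the map for a union of two successive layers is the composite of the maps for the layers. The following lemma is well known.

\begin{lemma}
\label{lem:ot}
If $M'$ is the exterior of a knot in $S^3$ with two essential sutures, and $N$ is overtwisted, then $\Phi_N=0$.
\end{lemma}

\begin{proof}
An overtwisted disk in $N$ has a ball neighborhood with convex boundary and three dividing curves. Join this ball to a collar of $M'$ by a contact $1$-handle in $N$. The result is a copy of $M'$ with two additional, contractible sutures. It is irreducible and not taut, so its sutured Floer homology is zero \cite[Proposition 9.18]{juh}. The map $\Phi_N$ factors through this group.
\end{proof}

Let $E$ be the exterior of an oriented knot $L\subset S^3$. For $t\in\zz$, let $\Gamma_t$ be a pair of sutures of slope $t$, and set $G_t=SFH(-E,-\Gamma_t)$. The basic slice corresponding to positive Legendrian stabilization induces a map $\Phi_+:G_{t+1}\rightarrow G_t$. The Stipsicz--V\'ertesi basic slice \cite{sv}, which ends in meridional sutures, induces a map $\Phi_{SV}:G_t\rightarrow\hfk(-S^3,L)$. We use two facts.
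\begin{enumerate}
\item[(a)] The sequence
$$G_{t+1}\xrightarrow{\ \Phi_+\ }G_t\xrightarrow{\ \Phi_{SV}\ }\hfk(-S^3,L)$$
is exact. This is part of Honda's bypass exact triangle; see \cite{evz} for a proof.
\item[(b)] The groups $G_t$ carry Alexander gradings $A$ such that $\Phi_+$ lowers $A$ by one and $\Phi_{SV}$ preserves $A$. If $L$ is Legendrian in $(S^3,\xi_{st})$, then the invariant $EH(L)\in G_{tb(L)}$ of its exterior is homogeneous, with
$$A(EH(L))=\tfrac12\bigl(tb(L)-rot(L)+1\bigr).$$
These are the gradings for which Etnyre, Vela-Vick and Zarev identify the direct limit of the $G_t$ with $HFK^-(-S^3,L)$, the map $\Phi_+$ with $U$, and the limit of $EH(L)$ with the LOSS invariant \cite{evz}. The grading of the latter is computed in \cite{ost}.
\end{enumerate}
Recall also that $\hfk(-S^3,L)$ vanishes in Alexander gradings less than $-g(L)$.

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
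Orient $L_1$ so that $rot(L_1)\geq 0$, and set $t=tb(L_1)$ and $\eta_0=EH(L_1)$. We construct homogeneous elements $\eta_j\in G_{t+j}$, for $1\leq j\leq p$, with $\Phi_+(\eta_{j})=\eta_{j-1}$. Suppose that $\eta_j$ has been constructed and that $j\leq p-1$. By (b), it lies in grading
$$\tfrac12\bigl(t-rot(L_1)+1\bigr)+j\ \leq\ \tfrac12\bigl(-2p-2g(L_1)+1\bigr)+p-1\ <\ -g(L_1).$$
Hence $\Phi_{SV}(\eta_j)=0$, and (a) provides $\eta_{j+1}$.

Thus $EH(L_1)=\Phi_N(\eta_p)$, where $N$ is a thickened torus made up of $p$ basic slices of the same sign, with slopes $t+p,\dots,t+1,t$. Let $E_0$ be the exterior of $L_0$, and let $E_0^\circ$ be $E_0$ with a Darboux ball removed. Then
$$c(\xi)=\Phi_{E_0^\circ}(EH(L_1))=\Phi_{N\cup E_0^\circ}(\eta_p).$$

The gluing map reverses the boundary orientations, and it matches the meridians and the contact framings. It therefore carries the slope $t+j$ to the framing of $L_0$ which is $j$ less than the contact framing. The $p$ slices of $N$ have equal relative Euler classes. By the classification of basic slices \cite{honda}, attaching $N$ to $E_0$ produces the exterior of the $p$-fold positive or the $p$-fold negative stabilization of $L_0$. Both are overtwisted by hypothesis, and remain so when a Darboux ball is removed. Lemma \ref{lem:ot} now gives $c(\xi)=0$.
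\end{proof}

\section{The branched double covers}
\label{sec:covers}

Let $S$ be the double cover of the disk branched at four points. The generator $\sigma_i$ lifts to the right-handed Dehn twist $D_i$ around a curve $\alpha_i$, and $\xi_{\widehat w}$ is supported by the open book with page $S$ whose monodromy is the lift of $w$ \cite{pla2}. As in \cite{bp}, the left factor of a product of diffeomorphisms acts first.

We view $S$ as an annular neighborhood $A$ of $\alpha_2$ with two $1$-handles $h_1$ and $h_3$ attached, so that $\alpha_i$ runs once over $h_i$ for $i=1,3$. Then $S_0=A\cup h_1$ and $S_1=A\cup h_3$ are tori with one boundary component. The lift of $w_{p,r,n}$ is $\phi_0\phi_1$, where
$$\phi_0=D_1^pD_2D_1^{-r},\qquad \phi_1=D_3^2D_2^{n+1}D_3D_2^{-n}D_3^{-2},$$
and $\phi_i$ is supported in $S_i$. For $i=0,1$, let $Y_i$ be the contact manifold supported by $(S_i,\phi_i)$. Let $L_i\subset Y_i$ be the Legendrian realization of $\alpha_2$ on a page, and let $E_i$ be the exterior of a standard neighborhood of $L_i$.

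We will use the following description of Legendrian exteriors \cite{hkms,sv}. If $L$ is a non-separating curve on a page of an open book $(F,\phi)$, then its exterior is supported by the partial open book obtained by restricting $\phi$ to the complement of a neighborhood of $L$ in $F$.

The first lemma identifies $\Sigma(K_{p,r,n})$ as a Liouville connected sum in the sense of Avdek \cite{avdek}.

\begin{lemma}
\label{lem:split}
The contact manifold supported by $(S,\phi_0\phi_1)$ is obtained by gluing $E_0$ to $E_1$ so that dividing sets and meridians are matched.
\end{lemma}

\begin{proof}
For a surface $F$ with boundary, let $\mathcal H(F)$ be the standard tight handlebody $F\times[0,1]$, with dividing set $\partial F\times\{1/2\}$. The contact manifold supported by $(F,\phi)$ is obtained from $\mathcal H(F)$ by attaching contact $2$-handles and then a ball. The $2$-handles are attached along the curves $b\times\{1\}\cup\phi(b)\times\{0\}$, where $b$ runs over a basis of arcs for $F$.

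Let $a_1$ and $a_3$ be the co-cores of $h_1$ and $h_3$, and let $a_2$ be a spanning arc of $A$ which misses the feet of the handles. For the basis $\{\phi_0^{-1}(a_i)\}$ of $S$, the attaching curves are
$$c_i=\phi_0^{-1}(a_i)\times\{1\}\ \cup\ \phi_1(a_i)\times\{0\},\qquad i=1,2,3.$$
Since $\phi_0$ fixes $a_3$, the curve $c_3$ lies on $\partial\mathcal H(S_1)$. Attaching the corresponding $2$-handle to $\mathcal H(S_1)$ gives $E_1$, by the description of exteriors above. The meridian of $L_1$ is $a_2\times\{1\}\cup\phi_1(a_2)\times\{0\}$.

The dividing set cuts $\partial E_1$ into two annuli, namely $S_1\times\{1\}$ cut along $a_3$ and $S_1\times\{0\}$ cut along $\phi_1(a_3)$. Identify the first with $A\times\{1\}$ by the identity, and the second with $A\times\{0\}$ by $\phi_1^{-1}$. This identifies $\partial E_1$ with $\partial \mathcal H(A)$, and takes the meridian to $a_2\times\{0,1\}$.

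The rest of the manifold consists of the $1$-handle $h_1\times[0,1]$, the $2$-handles along $c_1$ and $c_2$, and the ball. Under our identification, $c_1$ and $c_2$ become the curves $\phi_0^{-1}(a_i)\times\{1\}\cup a_i\times\{0\}$. These are exactly the handles which build $Y_0$ from $\mathcal H(A)$. Since $\mathcal H(A)$ is a standard neighborhood of $L_0$ with meridian $a_2\times\{0,1\}$, the rest of the manifold is $E_0$.
\end{proof}

When $r>p$, the manifold $Y_0$ is overtwisted. Any Legendrian knot in such a manifold becomes loose after enough stabilizations \cite{bo}. We need a version in which their number and signs are controlled.

\begin{lemma}
\label{lem:loose}
If $r>p\geq 1$, then the $p$-fold positive and the $p$-fold negative stabilizations of $L_0$ are both loose.
\end{lemma}

\begin{proof}
Write $\phi_0=D_B\,D_1^{p-r}$, where $D_B=D_1^pD_2D_1^{-p}$ is the Dehn twist around $B=D_1^{-p}(\alpha_2)$. The arc $\delta=D_1^{-p}(a_1)$ is disjoint from $B$ and meets $\alpha_1$ once. It meets $L_0=\alpha_2$ in $p$ points, all of the same sign. In particular, $\phi_0(\delta)=D_1^{p-r}(\delta)$.

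Choose an endpoint $q$ of $\delta$, and perform the following operation $p$ times. Attach a $1$-handle to the page with its feet close to $q$ and on either side of it. Compose the monodromy with the right-handed twist around a curve parallel to the new boundary component containing $q$. Then take the strand of the knot which crosses $\delta$ nearest to $q$, and slide it along $\delta$ and over the new handle.

Each such operation stabilizes the open book positively and removes one intersection of the knot with $\delta$. By \cite[Lemma 3.3]{etn}, it changes the knot by a Legendrian stabilization, whose sign is determined by the side of the oriented knot on which $q$ lies. All $p$ signs therefore agree, and the other endpoint of $\delta$ gives the opposite sign.

We end with an open book for $Y_0$, and a $p$-fold stabilization $L'$ of $L_0$ on a page, disjoint from $\delta$. Let $\gamma_1,\dots,\gamma_p$ be the new twist curves. They are disjoint from one another and from $\alpha_1$ and $B$, and the new monodromy sends $\delta$ to
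$$D_1^{p-r}D_{\gamma_1}\cdots D_{\gamma_p}(\delta).$$
Starting from its other endpoint $q'$, the arc $\delta$ crosses $\alpha_1,\gamma_1,\dots,\gamma_p$ once each, in this order. For a product of twists around disjoint curves, the side to which such an arc is sent at $q'$ is determined by the first curve it crosses. Since $p-r<0$, the arc $\delta$ is sent strictly to the left at $q'$. So the partial open book for the exterior of $L'$ is not right-veering, and this exterior is overtwisted \cite[Section 4]{hkms}.
\end{proof}

\begin{lemma}
\label{lem:tb}
Let $n\geq 1$ and $u=2n-1$. Then $Y_1=(S^3,\xi_{st})$, and
$$tb(L_1)=-(u^2+2u+4),\qquad 2g(L_1)\leq u^2+3.$$
\end{lemma}

\begin{proof}
We have $\phi_1=\gamma\,(D_2D_3)\,\gamma^{-1}$ with $\gamma=D_3^2D_2^n$. So $(S_1,\phi_1)$ is isomorphic to $(S_1,D_2D_3)$, the open book for $(S^3,\xi_{st})$ whose binding is the right-handed trefoil. Under this isomorphism, $L_1$ becomes the curve whose Dehn twist is $\gamma^{-1}D_2\gamma$.

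For $v\in\zz^2$, let $T_v(z)=z+\det(v,z)\,v$. We represent $D_2$ and $D_3$ on $H_1(S_1)$ by
$$T_{(1,0)}=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad T_{(0,1)}=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
Then $\gamma^{-1}D_2\gamma$ is represented by $T_v$, where
$$v=T_{(1,0)}^{-n}T_{(0,1)}^{-2}(1,0)=(-u,2).$$
The convention for the order of composition affects neither the traces below nor the absolute values of the coordinates of $v$. Thus $[L_1]=\pm u[\alpha_2]\pm2[\alpha_3]$.

Legendrian surgery on $L_1$ adds the twist $T_v$ to the monodromy. Put $M=T_{(1,0)}T_{(0,1)}$, so that $\mathrm{tr}\,M=1$ and $Mv=(2,u+2)$. The first homology of the surgered manifold has order
$$|tb(L_1)-1|=|2-\mathrm{tr}(MT_v)|=|1-\det(v,Mv)|=u^2+2u+5.$$
The number $tb(L_1)$ is the value on $[L_1]$ of the Seifert form of the page, which is negative definite. Hence $tb(L_1)=-(u^2+2u+4)$.

The page is a plumbing of two positive Hopf bands with cores $\alpha_2$ and $\alpha_3$. Draw it as a disk with two bands, each with one full twist, which cross each other once. The curve $L_1$ can be drawn on it so as to run $u$ times along the first band and twice along the second, always in the same direction on each band. The resulting knot diagram has
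$$u(u-1)+2+2u=u^2+u+2$$
crossings. The $u$ coherently oriented strands on the first band lie on distinct Seifert circles, because a single Seifert circle meets a transverse arc with alternating signs. Seifert's algorithm gives $2g(L_1)\leq (u^2+u+2)-u+1=u^2+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We have
$$\phi_0\phi_1=D_B\,D_1^{p-r}\cdot\gamma\,(D_2D_3)\,\gamma^{-1}.$$
If $r\leq p$, this is a product of right-handed Dehn twists. So $\xi_K$ is Stein fillable, and $c(\xi_K)\neq0$ \cite{oszc}.

Suppose that $r>p$. Since $u=2n-1\geq p$, Lemma \ref{lem:tb} gives
$$tb(L_1)+2g(L_1)\leq -2u-1<-2p.$$
By Lemmas \ref{lem:split} and \ref{lem:loose}, the other hypotheses of Theorem \ref{thm:vanish} hold as well. Hence $c(\xi_K)=0$.
\end{proof}

\section{Consequences}
\label{sec:cons}

\subsection{Fillability, higher differentials, and $3$-braids}

\begin{proof}[Proof of Corollary \ref{cor:knots}]
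Take $K=K_{5,r,3}$ with $r\geq 7$ odd. By Theorem \ref{thm:main}, we have $\psi(K)\neq0$, $c(\xi_K)=0$, and $s(K)=sl(K)+1=5-r$. The last equality shows that the knot types are distinct.

As $c(\xi_K)=0$, the structure $\xi_K$ is not strongly fillable \cite{ghi}. It is then not weakly fillable either, because $\Sigma(K)$ is a rational homology sphere \cite{oo}.

The filtered complex which gives rise to the spectral sequence contains a cycle in filtration level $0$ which represents $c(\xi_K)$ in homology and $\psi^k(K)$ on the $E^k$ page \cite{rob,bp,bald}. This cycle is a boundary, so its class in $E^\infty$ is zero. Hence $\psi^k(K)=0$ for large $k$, whereas $\psi^2(K)=\psi(K)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strands}]
For $m\geq 4$, positive stabilizations of $w_{5,7,3}$ violate \eqref{eq:imp}.

For $m\leq 3$, the statement is a combination of known results. After positive stabilization we may take $m=3$. Suppose that $\psi(\widehat w)\neq 0$. The reduced complex over $\zz_2$ is a direct summand of the unreduced one \cite{shu}, so the unreduced class is also non-zero. By a theorem of Baldwin and Grigsby \cite{bg}, the braid $w$ is right-veering. Up to sliding its endpoints, every essential arc in the once-punctured torus is the lift of an arc from the boundary of the disk to a branch point. So the lifted monodromy is right-veering too. For open books with this page, that implies $c\neq 0$ \cite{hkmc,baldg}.
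\end{proof}

\subsection{What remains open}
\label{ssec:limits}

Baldwin and Plamenevskaya use \eqref{eq:imp} as a test for tightness. Theorem \ref{thm:main} shows that the test, if it is valid for all transverse links, cannot be justified through the class $c(\xi_K)$. It does not show that the test is invalid.

The gap lies in the proof of Theorem \ref{thm:vanish}. There we show that $EH(L_1)$ is in the image of $\Phi_+^p$. If $L_1$ were actually a $p$-fold positive stabilization, then the layer $N$ would embed in its exterior, and $\xi_K$ would be overtwisted. We obtain the elements $\eta_j$ from an exact triangle, and have no reason to think that they are the invariants of Legendrian knots. We do not know whether there is a transverse knot $K$ with $\psi(K)\neq0$ for which $\xi_K$ is overtwisted.

\end{document}
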